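\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prpstn}{Proposition}[section]
\newtheorem*{prpA}{Proposition A}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\argmin}{argmin}

\begin{document}
\title[Scalar equations with asymptotically small dissipation]{A short proof of convergence for scalar second order equations with asymptotically small dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{34D05, 34A12, 34C15}
\keywords{Dissipative dynamical system, vanishing damping, non-convex potential, asymptotic behavior, generic convergence}

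\begin{abstract}
We consider the scalar differential equation
$$\ddot x(t)+a(t)\dot x(t)+G'(x(t))=0,\quad t\ge 0, \leqno (\cS)$$
where $a(t)\to0$, $a(t)\ge c/(t+1)$, and $G$ is a coercive potential with finitely many critical points, all non-degenerate. Cabot, Engler and Gadat proved that every solution converges, that a non-stationary solution tends to a local minimum exactly when it oscillates infinitely often, and that the initial conditions leading to a local minimum form an open and dense set. We give a short self-contained proof of these statements. Convergence follows from a telescoping estimate for the square root of the excess energy, with no analysis of the passage over the local maxima of $G$. The original assumptions that $a$ is monotone and that the critical values are distinct are not needed, and the exceptional initial conditions are shown to have measure zero.
\end{abstract}

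\maketitle

\section{Introduction}
This paper is concerned with the behavior as $t\to\infty$ of the solutions of
$$\ddot x(t)+a(t)\dot x(t)+G'(x(t))=0,\quad t\ge 0, \leqno (\cS)$$
where the potential $G:\R\to\R$ may have several wells and the friction coefficient $a(t)>0$ is allowed to vanish at infinity. We begin with the two lines of work that are closest to ours.

\medskip
{\em Asymptotically small dissipation.}\,
Equation $(\cS)$ was studied by Cabot, Engler and Gadat \cite{CEG}, in a Hilbert space as well as on the line. Their main one-dimensional result \cite[Theorems 6.1 and 6.2]{CEG} deals with a differentiable map $a$ that decreases to $0$ and satisfies $a(t)\ge c/(t+1)$. The potential is coercive, has finitely many critical points with distinct critical values, and is strongly convex or strongly concave near each of them. They show that all solutions converge, that the nature of the limit can be read from the number of sign changes of $\dot x$, and that the limit is a local minimum for an open and dense set of initial data. Later results for potentials whose critical points are all global minima can be found in \cite{CEG2,HJ}.

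The difficulty is that a trajectory could swing forever across a local maximum of $G$, more and more slowly, and so dissipate very little. The proof in \cite{CEG} first shows that the energy tends to a critical value. It then estimates four travel time integrals to bound the duration of a swing at time $t$ by $C\ln t$, deduces that the $n$-th swing occurs before time $Cn\ln n$, and concludes from the divergence of $\sum 1/(n\ln n)$. The logarithmic bound is used again for the density statement, together with an induction on the local maxima. We know of no other proof of the full result.

\medskip
{\em Radial solutions of elliptic equations.}\,
For $a(t)=(N-1)/t$, equation $(\cS)$ describes the radial solutions of $\Delta u+G'(u)=0$ in $\R^N$. Maier \cite{Mai} constructed a bounded non-convergent solution for $N=2$. Necessary conditions for non-convergence were obtained by him, by Iaia \cite{Iai}, and with a simpler proof by Kwong and Wong \cite{KW}. One such condition is that $G'$ vanishes at an end of the interval of oscillation. For this particular damping, we therefore claim no novelty for the conclusion of Theorem \ref{th.conv} below. Our account of these three papers relies on the abstracts of \cite{Iai,KW}, and we have not been able to compare their proofs with ours.

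\medskip
Our argument rests on the excess energy $w(t)=\cE(t)-\lim_{s\to\infty}\cE(s)$, where $\cE=\frac12\dot x^2+G(x)$. If a solution oscillates over an interval without converging, its speed in this interval is at least $\sqrt{2w}$, whatever the shape of $G$. A swing thus lasts $O(1/\sqrt w)$, and it costs an energy of order at least $1/t$. Hence $\sqrt w$ decreases during each swing by at least a fixed multiple of (duration)$/t$. The first quantity telescopes, while the second is not summable. This proves convergence without identifying the limit energy and without any estimate of the growth of the turning times. For the density statement, we observe that the states which stay forever near a local maximum lie on a graph, so that Fubini's theorem applies.

Several ingredients are borrowed. The decomposition into swings, the lower bound on the energy lost in a swing, the proof of openness, and the idea of comparing two solutions near a local maximum come from \cite{CEG}. Working with a concave power of the excess energy is familiar from the \L ojasiewicz method (see \cite{HJbook}), although no gradient inequality is used here. The divergence of the final series is the classical Abel--Dini argument, and the Riccati substitution in section \ref{se.generic} is standard in oscillation theory. Pulling back countably many null sets by the flow is the usual scheme for proving that saddle points are avoided, as in \cite{LSJR}.

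\medskip
{\em Outline of the paper.}\,
Section \ref{se.general} collects elementary properties of the energy. Convergence is proved in section \ref{se.conv}. Section \ref{se.generic} determines the nature of the limit and its generic behavior; Theorems \ref{th.limit} and \ref{th.generic} there contain Theorems 6.1 and 6.2 of \cite{CEG}. Appendix A, which is independent of the rest, gives a short proof of the non-convergence theorem of \cite{CEG} for convex potentials. No result of the papers cited above is used in the proofs.

\section{General Properties}\label{se.general}
In sections \ref{se.general}--\ref{se.generic}, the map $a:\R_+\to\R$ is continuous with $0<a(t)\le a_0$ for some constant $a_0$. The function $G:\R\to\R$ is of class $\cC^1$ and coercive, and $G'$ is Lipschitz continuous on bounded sets. Along a solution of $(\cS)$, the energy $\cE=\frac12\dot x^2+G(x)$ satisfies
\begin{equation}\label{eq.energy}
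\dot\cE(t)=-a(t)\,\dot x(t)^2 .
\end{equation}
In particular $|\dot\cE|\le 2a_0(\cE-\min G)$. By Gronwall's lemma and coercivity, data prescribed at any time $T\ge0$ determine a unique solution on all of $\R_+$. By the standard theory of dependence on the data, the map
$$F_T:(x(0),\dot x(0))\mapsto(x(T),\dot x(T))$$
is a bijection of $\R^2$, and both $F_T$ and $F_T^{-1}$ are locally Lipschitz continuous. Since $\cE$ is non increasing, $x$ and $\dot x$ are bounded, and we can set
$$\lambda=\lim_{t\to\infty}\cE(t),\qquad w(t)=\cE(t)-\lambda,\qquad \cT=\{t>0\,|\,\dot x(t)=0\}.$$
The elements of $\cT$ will be called turning times.

\begin{prpstn}\label{pr.basic}
Let $x$ be a solution of $(\cS)$.\\
(a) If $x$ is not stationary, then the zeros of $\dot x$ are simple. Thus $\cT$ is the set of sign changes of $\dot x$, and its bounded subsets are finite. Moreover $w>0$, and
\begin{equation}\label{eq.turn}
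\forall t\in\cT,\qquad G(x(t))>\lambda .
\end{equation}
(b) If $x(t)\to x^*$ as $t\to\infty$, then $G(x^*)=\lambda$ and $G'(x^*)=0$.
\end{prpstn}

\begin{proof}
(a) If $\dot x(t)=\ddot x(t)=0$, then $G'(x(t))=0$ and $x$ is stationary by uniqueness. So the zeros of $\dot x$ are simple, and $\cE$ is strictly decreasing by (\ref{eq.energy}). Hence $\cE>\lambda$, and $G(x)=\cE$ on $\cT$.

(b) The function $\dot x^2=2\cE-2G(x)$ has a limit, which is $0$ because $x$ is bounded. Hence $G(x^*)=\lambda$ and $\ddot x\to-G'(x^*)$. This last limit is $0$ because $\dot x$ is bounded.
\end{proof}

\section{Convergence of the Trajectory}\label{se.conv}
Convergence requires no non-degeneracy of the critical points.

\begin{thrm}\label{th.conv}
Assume that $a(t)\ge\frac{c}{t+1}$ for some $c>0$ and every $t\ge0$, and that each critical point of $G$ is a strict local extremum. Then every solution of $(\cS)$ converges to a critical point of $G$.
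\end{thrm}

\begin{proof}
By Proposition \ref{pr.basic}(b), it suffices to rule out that
$$\alpha:=\liminf_{t\to\infty}x(t)<\beta:=\limsup_{t\to\infty}x(t).$$
Suppose that this holds. Every point of $[\alpha,\beta]$ is a limit point of $x$, and $G(x)\le\cE$. Therefore
\begin{equation}\label{eq.below}
G\le\lambda\quad\mbox{on }[\alpha,\beta].
\end{equation}
As $x$ is not eventually monotone, the turning times form an increasing sequence $t_n\to\infty$. As $x$ is monotone between them, $\liminf x(t_n)=\alpha$ and $\limsup x(t_n)=\beta$.

By (\ref{eq.turn}) and (\ref{eq.below}), each neighborhood of $\beta$ contains points where $G>\lambda$, and points to the left of $\beta$ where $G\le\lambda$. So $G(\beta)=\lambda$ and $\beta$ is not a strict local extremum. Hence $G'(\beta)\ne0$, and (\ref{eq.below}) gives $G'(\beta)>0$. Likewise $G'(\alpha)<0$. Choose $\gamma>0$ and $0<\eta<\frac{\beta-\alpha}2$ such that
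\begin{equation}\label{eq.ends}
G'\le-\gamma\ \mbox{ on }[\alpha-\eta,\alpha+\eta],\qquad G'\ge\gamma\ \mbox{ on }[\beta-\eta,\beta+\eta].
\end{equation}
Again by (\ref{eq.turn}) and (\ref{eq.below}), no $x(t_n)$ belongs to $[\alpha,\beta]$. For large $n$, the point $x(t_n)$ thus lies in $[\alpha-\eta,\alpha]$ or in $[\beta,\beta+\eta]$. These two cases alternate, because the sign of $\ddot x(t_n)=-G'(x(t_n))$ does. Lemma \ref{le.swing} below now provides $\kappa>0$ such that, for all large $n$,
$$\sqrt{w(t_n)}-\sqrt{w(t_{n+1})}\ge\kappa c\,\frac{t_{n+1}-t_n}{t_{n+1}+1}.$$
Summing, we obtain for all large $m$ and all $N>m$
$$\sqrt{w(t_m)}\ge\kappa c\sum_{n=m}^{N-1}\frac{t_{n+1}-t_n}{t_{n+1}+1}\ge\kappa c\,\frac{t_N-t_m}{t_N+1}.$$
Letting $N\to\infty$ gives $\sqrt{w(t_m)}\ge\kappa c$ for all large $m$, which contradicts $w\to0$.
\end{proof}

It remains to prove the estimate for a single swing.

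\begin{lmm}\label{le.swing}
Let $x$ be a non-stationary solution of $(\cS)$, and let $\alpha<\beta$, $\gamma>0$ and $0<\eta<\frac{\beta-\alpha}{2}$ satisfy (\ref{eq.below}) and (\ref{eq.ends}). There exists $\kappa>0$ with the following property. If $t<t'$ are consecutive turning times, with one of the points $x(t)$, $x(t')$ in $[\alpha-\eta,\alpha]$ and the other in $[\beta,\beta+\eta]$, then
\begin{equation}\label{eq.swing}
\sqrt{w(t)}-\sqrt{w(t')}\ge\kappa\,(t'-t)\min_{[t,t']}a .
\end{equation}
\end{lmm}

\begin{proof}
By symmetry, we may assume that $x$ increases on $[t,t']$. Define $r<s$ in $(t,t')$ by $x(r)=\alpha+\eta$ and $x(s)=\beta-\eta$, and set $M=\sup|\dot x|$. If $I$ is either of the intervals $[t,r]$ and $[s,t']$, then (\ref{eq.ends}) and an integration of $(\cS)$ give
$$\gamma\,|I|\le\Big|\int_I G'(x)\Big|\le\Big|\int_I\ddot x\Big|+a_0\int_I\dot x\le M+2\eta a_0 .$$
Both intervals therefore have length at most $\tau=(M+2\eta a_0)/\gamma$. On $[r,s]$, we have $\frac12\dot x^2=w+\lambda-G(x)\ge w(s)$ by (\ref{eq.below}). Consequently
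\begin{equation}\label{eq.time}
t'-t\le2\tau+\frac{\beta-\alpha}{\sqrt{2w(s)}}\le\frac{C}{\sqrt{w(s)}},\qquad C=2\tau\sqrt{w(0)}+\beta-\alpha .
\end{equation}
During $[s,t']$, the solution covers a distance at least $\eta$ in a time at most $\tau$. By (\ref{eq.energy}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq.loss}
w(s)-w(t')=\int_s^{t'}a\,\dot x^2\ge\frac{\eta^2}{\tau}\min_{[t,t']}a .
\end{equation}
Since $w$ is decreasing, (\ref{eq.time}) and (\ref{eq.loss}) yield
$$\sqrt{w(t)}-\sqrt{w(t')}\ge\sqrt{w(s)}-\sqrt{w(t')}\ge\frac{w(s)-w(t')}{2\sqrt{w(s)}}\ge\frac{\eta^2}{2C\tau}\,(t'-t)\min_{[t,t']}a.\qedhere$$
\end{proof}

\begin{rmrk}[On the potential]
The local maxima of $G$ may be arbitrarily flat in Theorem \ref{th.conv}. The method of \cite{CEG} calls for a stronger damping in that case; see Remark 6.2 there.
\end{rmrk}

\begin{rmrk}[On the damping]
The bound $a(t)\ge c/(t+1)$ can be replaced by the assumption that $a$ is differentiable and non increasing, with $\dot a=o(a^{3/2})$ and $\int_0^\infty a=\infty$. Indeed, (\ref{eq.time}) and (\ref{eq.loss}) show that $t_{n+1}-t_n=O(a(t_{n+1})^{-1/2})$. Since the derivative of $a^{-1/2}$ tends to $0$, it follows that $a(t_n)/a(t_{n+1})\to1$. Summing (\ref{eq.swing}) then gives $\sum a(t_n)(t_{n+1}-t_n)<\infty$, contrary to $\int_0^\infty a=\infty$. This covers $a(t)=1/((t+2)\ln(t+2))$, as well as the example given in \cite[Remark 6.1]{CEG}.
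\end{rmrk}

\section{The Case of Non-Degenerate Critical Points}\label{se.generic}
The function $G$ is called strongly convex near $x^*$ if, for some $\mu>0$, the map $\xi\mapsto G'(\xi)-\mu\xi$ is non decreasing in a neighborhood of $x^*$. It is called strongly concave near $x^*$ if $-G$ is strongly convex there. In this section we assume that
\begin{itemize}
\item[(a)] $G$ has finitely many critical points;
\item[(b)] near each of them, $G$ is strongly convex or strongly concave.
\end{itemize}
Each critical point is then either a strict local minimum or a strict local maximum. As in \cite[section 6]{CEG}, stationary solutions are left aside when sign changes are counted.

\begin{thrm}\label{th.limit}
Assume that $a(t)\to0$ as $t\to\infty$, that $a(t)\ge\frac c{t+1}$ for some $c>0$ and every $t\ge0$, and that $G$ satisfies (a)--(b). Then every solution $x$ of $(\cS)$ converges to a critical point $x^*$ of $G$. If $x$ is not stationary, then $x^*$ is a local maximum if and only if $\cT$ is finite, and a local minimum if and only if $\cT$ is infinite.
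\end{thrm}

\begin{proof}
Convergence is given by Theorem \ref{th.conv}. Let $x$ be non-stationary. If $x^*$ is a local maximum, then $G(x(t))\le G(x^*)=\lambda$ for large $t$. By (\ref{eq.turn}) the set $\cT$ is bounded, hence finite.

Suppose now that $x^*$ is a local minimum and that $\cT$ is finite. Then $x$ is eventually strictly monotone, so $q=-\dot x/(x-x^*)$ is defined for all large $t$. For such $t$, strong convexity gives $G'(x)/(x-x^*)\ge\mu$, and we also have $a^2\le\mu$. Thus
$$\dot q=q^2-aq+\frac{G'(x)}{x-x^*}\ge q^2-\frac{a^2+q^2}{2}+\mu\ge\frac{q^2+\mu}{2}.$$
The bounded function $\arctan(q/\sqrt\mu)$ then has derivative at least $\sqrt\mu/2$ on a half-line, which is absurd. So $\cT$ is infinite when $x^*$ is a local minimum, and both equivalences follow.
\end{proof}

We turn to the dependence of the limit on the initial conditions.

\begin{thrm}\label{th.generic}
Under the assumptions of Theorem \ref{th.limit}, let $\Omega\subset\R^2$ be the set of initial data whose solution converges to a local minimum of $G$. Then $\Omega$ is open and its complement has Lebesgue measure zero. In particular, $\Omega$ is dense.
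\end{thrm}

\begin{proof}
For each critical point $x^*$, fix a compact interval $I$ centered at $x^*$ on which $G'$ is strictly monotone. By Theorem \ref{th.conv}, a solution that eventually stays in $I$ converges to $x^*$.

Let $x$ converge to a local minimum $x^*$. Since $\cE(t)\to G(x^*)<\min_{\partial I}G$, there is a time $T$ at which $x(T)$ is interior to $I$ and $\cE(T)<\min_{\partial I}G$. By continuity of $F_T$, these two conditions also hold for all solutions with nearby initial data. Such solutions lack the energy to reach $\partial I$ after time $T$, so they converge to $x^*$. Hence $\Omega$ is open.

Now let $x^*$ be a local maximum and let $T\in\N$. Denote by $W_T(x^*)$ the set of states $(x(T),\dot x(T))$ of the solutions that stay in $I$ for all $t\ge T$. This set is closed, by continuous dependence on the data. Let $x$ and $y$ be two such solutions with $x(T)=y(T)$, and put $u=x-y$ and $A(t)=\int_0^ta$. As $G'$ decreases on $I$, we have for $t\ge T$
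$$\frac d{dt}\big(e^{A}u\dot u\big)=e^A\big[\dot u^2-(x-y)(G'(x)-G'(y))\big]\ge0 .$$
Since $u(T)=0$, it follows that $u\dot u\ge0$, that is, $u^2$ is non decreasing on $[T,\infty)$. But $u\to0$, so $u=0$ on this interval and $\dot x(T)=\dot y(T)$.

Thus $W_T(x^*)$ meets each vertical line in at most one point, and it is a null set by Fubini's theorem. So is its image under the locally Lipschitz map $F_T^{-1}$. By Theorem \ref{th.conv}, the complement of $\Omega$ is the union of the countably many sets $F_T^{-1}(W_T(x^*))$, where $T\in\N$ and $x^*$ is a local maximum. It is therefore a null set.
\end{proof}

\section*{Appendix A: Non-convergence for convex potentials}
The following statement contains \cite[Theorem 4.1]{CEG}. The original proof goes through normal, tangent and polar cones. We keep two of its ingredients, namely the projection of the equation on a fixed direction and the factor $e^{A}$, where $A(t)=\int_0^ta$. The cones are replaced by the lower bound on the energy from \cite[Proposition 3.5]{CEG}, which is rederived below.

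\begin{prpA}
Let $H$ be a Hilbert space, and let $G:H\to\R$ be a convex function of class $\cC^1$ with $S=\argmin G\ne\emptyset$. Assume that for each boundary point $\bar x$ of $S$, the vector $\nabla G(\xi)/|\nabla G(\xi)|$ has a limit as $\xi\to\bar x$, $\xi\notin S$. Let $a:\R_+\to\R_+$ be continuous with $\int_0^\infty e^{-A}=\infty$. If a solution of $\ddot x+a\dot x+\nabla G(x)=0$ converges, then $(x(0),\dot x(0))\in S\times\{0\}$.
\end{prpA}

\begin{proof}
Let $\bar x$ be the limit. There is a vector $d$ such that $\langle\nabla G,d\rangle\ge\frac12|\nabla G|$ near $\bar x$. This follows from the hypothesis if $\bar x$ is on the boundary of $S$, follows by continuity if $\bar x\notin S$, and is trivial if $\bar x$ is interior to $S$. Set $p=e^A\dot x$. Then $\dot p=-e^A\nabla G(x)$, so that $\frac d{dt}\langle p,d\rangle\le-\frac12|\dot p|$ for large $t$.

Since $x$ is bounded and $\int_0^\infty e^{-A}=\infty$, there is no $v\in H$ with $\liminf_{t\to\infty}\langle p,v\rangle>0$. Taking $v=-d$, we see that the eventually non increasing function $\langle p,d\rangle$ is bounded below. Hence $|\dot p|$ is integrable and $p$ has a limit $\ell$. Taking $v=\ell$ gives $\ell=0$. Moreover $|\nabla G(x)|\le|\dot p|$ is integrable, so $\nabla G(\bar x)=0$ and $\bar x\in S$. Therefore
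$$e^{2A(t)}\big(G(x(t))-\min G\big)\le e^{2A(t)}\int_t^\infty|\nabla G(x)|\,|\dot x|\le\int_t^\infty|\dot p|\,|p|\longrightarrow0 .$$
Together with $p\to0$, this shows that $e^{2A}(\cE-\min G)\to0$, where $\cE=\frac12|\dot x|^2+G(x)$. This function is non-negative, and its derivative is $2ae^{2A}(G(x)-\min G)\ge0$. It must vanish identically, and so $\cE(0)=\min G$.
\end{proof}

\end{document}
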